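# A short proof of the compact Tb theorem with non-accretive testing functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villarroya characterized the compact Calderón–Zygmund operators on $L^p(\mathbb R^n)$ by testing on functions $b_1,b_2$ that need not be bounded or accretive. We prove this characterization from one telescoping identity and one estimate per dyadic cube. No $T1$ or $Tb$ theorem is used. We also prove his sufficient condition for compactness of $b_2Tb_1$. Its asserted converse holds for accretive functions, and we show that it is false in general.

## 1. Introduction

**Known results.** The $T1$ theorem is due to David and Journé [DJ]. The $Tb$ theorem is due to McIntosh and Meyer [MM] and to David, Journé and Semmes [DJS]. Villarroya [V1] proved a $T1$ theorem for compactness. Mitkovski and Stockdale [MS] gave a much shorter proof of a version with no decay hypothesis on the kernel; see also [BLOT]. These criteria do not involve general testing functions.

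The compact $Tb$ theorem is [V, Theorem 4.1]. It allows the averages of $b_1,b_2$ to degenerate at a rate compensated by the decay of the kernel. The only proof I know is the original one, in Sections 5–12 of [V]. It estimates an adapted Haar matrix for all pairs of scales by a case analysis, and sums it over three geometric parameters. It then constructs two paraproducts and proves kernel estimates for them. Part of the necessity is quoted from [V1].

**What is new.** We telescope $\langle Tf,g\rangle$ along adapted conditional expectations, so that only cubes of comparable size interact. On each cube we subtract a multiple of $b_1$ from $f$ if the nearby averages of $b_1$ are nearly constant, and subtract nothing otherwise. Two convexity estimates control the errors without accretivity. The result is inequality (12), whose sum approximates $T$ in norm by finite-rank operators. There is no matrix estimate between distant scales and no reduction to $Tb_1=T^*b_2=0$.

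Adapted expectations go back to [CJS]. The telescoping is the non-standard form of [BCR], used for $Tb$ theorems in [AY]. Subtracting a multiple of $b$ is in the spirit of [S]. The logarithmic shift bound in Lemma 1 is an idea of Figiel [F], the last part of Lemma 2 resembles Buckley's summation conditions [Bu], and Section 6 starts from the weak convergence argument used in [MS].

We use three classical facts.

* The dyadic Carleson embedding theorem, stated in (1) below.
* An operator with a standard kernel that is bounded on one $L^p$, $1<p<\infty$, is bounded on all of them.
* An operator bounded on all these spaces and compact on one is compact on all [Kr].

Sections 3–6 contain the whole proof. The appendix contains only counterexamples.

## 2. The theorem

We write $|x|$ for the maximum norm, $\langle f,g\rangle=\int fg$, and $T^*$ for the transpose. A cube $U$ has side $\ell(U)$ and centre $x_U$. The notation $U\to\infty$ means $\ell(U)+\ell(U)^{-1}+|x_U|\to\infty$. For dyadic cubes, this means leaving every finite family.

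Let $\mathcal D_k\subset\mathcal D$ be the dyadic cubes of side $2^{-k}$. Write $\hat I$ for the parent of $I$ and $\operatorname{ch}(I)$ for its children. Let $\langle f\rangle_U$ be the average of $f$, and let $[f]_{U,q}=|U|^{-1/q}\|f\|_{L^q(U)}$.

A sequence $(a_I)_{I\in\mathcal D}$ is *Carleson* if $\|a\|_{\mathcal C}^2=\sup_{R\in\mathcal D}|R|^{-1}\sum_{I\subset R}|I||a_I|^2$ is finite. In that case
$$\sum_I|I|\,|a_I|^2|\langle f\rangle_I|^2\lesssim\|a\|_{\mathcal C}^2\|f\|_2^2.\tag{1}$$
It is *vanishing Carleson* if, in addition, deleting finitely many terms makes its norm arbitrarily small.

Throughout, $T$ is represented by a standard kernel $K$ on functions with disjoint compact supports. Thus, for some $\delta_0\in(0,1]$,
$$|K(x,y)|\lesssim|x-y|^{-n},\qquad |K(x,y)-K(x',y')|\lesssim h^{\delta_0}|x-y|^{-n-\delta_0}$$
whenever $h:=|x-x'|+|y-y'|<|x-y|/2$. As in [V, Definition 2.4], $T$ is assumed bounded on $L^2$. This only serves to define the pairings, and its norm enters no estimate in the sufficiency proof.

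**Testing functions.** Fix $q_1,q_2\in(1,\infty]$ with $\gamma:=1-1/q_1-1/q_2>0$. Let $b_1,b_2$ have nonzero dyadic averages, and suppose that $m_i(I)=\sup_{U\supset I}[b_i]_{U,q_i}$ is finite, the supremum being over all cubes. Put
$$\rho_i(I)=\frac{[b_i]_{I,q_i}}{|\langle b_i\rangle_I|},\qquad \mu_i(I)=\frac{m_i(I)}{|\langle b_i\rangle_I|},\qquad \theta_i(I)=\frac{|\langle b_i\rangle_I|^2}{[b_i]_{I,2}\,[b_i]_{I,q_i}}.$$
Then $0\le\theta_i\le1\le\rho_i\le\mu_i$. Put also
$$\phi^i_I=\frac{b_i1_I}{\langle b_i\rangle_I},\qquad \psi^i_I=\phi^i_I-2^{-n}\phi^i_{\hat I}.$$
Since $\int\psi_I^2=0$ and $m_1(I)<\infty$, kernel smoothness shows that $\langle Tb_1,\psi^2_I\rangle=\lim_{U\uparrow\mathbb R^n}\langle T(b_11_U),\psi_I^2\rangle$ exists. We define $\langle T^*b_2,\psi_I^1\rangle$ in the same way.

**Decay functions.** An *admissible triple* consists of bounded nonnegative functions $L,S,D$, where $L,D$ are nonincreasing and tend to $0$ at infinity, and $S$ is nondecreasing and tends to $0$ at $0$. The relative distance of [V] from $U$ to the unit cube is
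$$\operatorname{rd}(U)=1+\frac{\big(|x_U|-\frac12|\ell(U)-1|\big)_+}{\max(1,\ell(U))}.$$
Let $U(I,J)=U(J,I)$ be a smallest cube containing $I\cup J$. Given $\delta\in(0,1]$, set
$$\tilde L(t)=\sum_{k\ge0}2^{-kn}L(2^{-k}t),\qquad \tilde D(U)=\sum_{k\ge0}2^{-k\delta}D(\operatorname{rd}(2^kU)),$$
$$F(I,J)=\tilde L(\ell)\,S(\ell)\,\tilde D(U(I,J)),\qquad \ell=\min(\ell(I),\ell(J)).$$

**Hypotheses.**

**(K)** *Compact kernel.* For some $\delta$ and some admissible triple, with $\xi(x,y)=1+|x+y|/(1+|x-y|)$ and $h$ as above,
$$|K(x,y)|\lesssim\frac{L(|x-y|)S(|x-y|)D(\xi(x,y))}{|x-y|^n},$$
$$|K(x,y)-K(x',y')|\lesssim\frac{h^\delta L(|x-y|)S(h)D(\xi(x,y))}{|x-y|^{n+\delta}}.$$

**(W)** *Weak compactness.* There are numbers $W(I)\to0$ such that, for $I\in\mathcal D$,
$$|\langle T1_I,1_I\rangle|\le W(I)|I|,\qquad |\langle T\phi_I^1,\phi_I^2\rangle|\le W(I)|I|\rho_1(I)\rho_2(I).$$

**(C)** *Compatibility.* Put either $X_i(I)=(\mu_i(I)+\mu_i(\hat I))\rho_i(I)^2$ for both $i$, or $X_i(I)=(\mu_i(I)+\mu_i(\hat I))\mu_i(I)$ for both $i$. We require
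$$\sup_{I,J\in\mathcal D}F(I,J)X_1(I)X_2(J)<\infty,\qquad \lim_{I\to\infty}\big(F(I,I)+W(I)\big)X_1(I)X_2(I)=0.$$

**(B)** *Cancellation.* For some vanishing Carleson sequence $(c_J)$,
$$|\langle Tb_1,\psi_J^2\rangle|\le c_J|J|\,|\langle b_1\rangle_J|\,\theta_2(J),\qquad |\langle T^*b_2,\psi_J^1\rangle|\le c_J|J|\,|\langle b_2\rangle_J|\,\theta_1(J).$$

**Theorem.** *Let $1<p<\infty$ and $T_bf=b_2T(b_1f)$.*

*(a) If (K), (W), (C) and (B) hold, then $T$ is compact on $L^p$, with $L^2$ norm bounded in terms of the data in these hypotheses. If $b_1,b_2$ are bounded, then $T_b$ is compact too.*

*(b) Let $b_1,b_2$ be bounded with $\inf_{i,I}|\langle b_i\rangle_I|>0$, for example $b_1=b_2=1$. If $T$ or $T_b$ is compact on $L^p$, then the four hypotheses hold, also in the stronger forms used in [V].*

*In particular, $T$ is compact on $L^p$ if and only if the hypotheses hold for some $b_1,b_2$.*

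### The hypotheses of [V] imply ours

Condition (K) consists of the working estimates [V, (3), (4)], with the monotonicity convention of [V, §5]. As there, compatibility refers to the triple in these estimates.

Condition (W) consists of two of the four cases of [V, Definition 3.2]. There the majorant $W(I)$ is written $F_W(I;M)+\epsilon$. Compatibility must apply to the whole majorant, as it does in [V, Remark 8.3 and the proof of Lemma 9.14]. Example 2 shows that the theorem is false otherwise.

Since $m_i(\hat I)\le m_i(I)\le\langle M_{q_i}b_i\rangle_I$, where $M_q$ is the $L^q$ maximal function, compatibility with $T$ [V, Definition 3.10] gives the first version of (C). For bounded $b_i$, compatibility with $T_b$ [V, Definition 3.11] gives the second. Indeed, the sum of squares in that definition is at least $2|\langle b_1\rangle_I\langle b_2\rangle_J|^{-1}\gtrsim\mu_1(I)\mu_2(J)$.

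We give $Tb_1\in\mathrm{CMO}_b$ the meaning it has in [V, §§7, 11]: the tails of the weighted Carleson sum of [V, Definition 3.6] tend to zero. The coefficients are taken against the mean-zero wavelets $|J|^{-1/2}\psi_J^2$. (That definition prints the dual wavelets, on which $Tb_1$ is not defined. It also describes $\mathrm{CMO}_b$ as a closure of $C_0$, which is insufficient by Example 1.)

To deduce (B), let $c_J$ be the best constant in its first inequality. The tail condition implies that
$$\kappa(\mathcal F)=\sup_R\frac{\rho_2(R)^4}{|R|}\sum_{J\subset R,\ J\notin\mathcal F}|J|\frac{c_J^2}{\rho_2(J)^2}$$
is finite for $\mathcal F=\emptyset$ and arbitrarily small for suitable finite $\mathcal F$. Cover the cubes $J\subset R$ with $2^k\le\rho_2(J)<2^{k+1}$ by the maximal such cubes. This shows that they contribute at most $4^{1-k}\kappa(\mathcal F)|R|$ to $\sum_{J\subset R,\,J\notin\mathcal F}|J|c_J^2$. Summing over $k\ge0$ gives (B) for $Tb_1$, and $T^*b_2$ is symmetric.

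The Theorem therefore contains all of [V, Theorem 4.1] except the converse for $T_b$ with non-accretive $b_i$. That clause is false, by Example 1.

## 3. Two lemmas on averages

Let $\eta=\delta/3$. For $Q\in\mathcal D_k$, the symbol $\sum_P$ denotes summation over $P\in\mathcal D_k\cup\mathcal D_{k+1}$. Put
$$d(P,Q)=1+\frac{\operatorname{dist}(P,Q)}{\ell(Q)},\qquad w(P,Q)=d(P,Q)^{-n-\eta},$$
$$\Omega_Q(f)=\sum_Pw(P,Q)\,|\langle f\rangle_P-\langle f\rangle_Q|.$$
The sums of $w$ in either variable are bounded.

For $1<r\le2$, let $V(z)=|z|^{r/2-1}z$ and $\Psi(t)=\min(t^2,t^r)$. For complex $z$ and $z_0\ne0$ we have the familiar estimate
$$|V(z)-V(z_0)|^2\approx|z_0|^r\,\Psi(|z/z_0-1|)\approx|z|^r-|z_0|^r-r|z_0|^r\operatorname{Re}(z/z_0-1).\tag{2}$$
To check it, scale to $z_0=1$. All three expressions are continuous and positive for $z\neq1$. They are comparable to $|z-1|^2$ near $1$ and to $|z|^r$ near infinity.

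**Lemma 1.** *For $f\in L^r$,*
$$\sum_Q|Q|\sum_Pw(P,Q)\,|V(\langle f\rangle_P)-V(\langle f\rangle_Q)|^2\lesssim\|f\|_r^r.$$
*In particular, $\sum_Q|Q|\,\Omega_Q(f)^2\lesssim\|f\|_2^2$.*

*Proof.* Let $E_k$ be conditional expectation on $\mathcal D_k$. Put $Z_k=V(E_kf)$ and $d_k=Z_k-Z_{k-1}$. The last term of (2) disappears when we average over the children of a cube. Hence
$$\sum_k\|d_k\|_2^2\lesssim\sum_k\big(\|E_kf\|_r^r-\|E_{k-1}f\|_r^r\big)\le\|f\|_r^r.\tag{3}$$
(On a cube with zero average, use $|V(z)|^2=|z|^r$ in place of (2).)

Since $d_j$ is constant on the cubes of $\mathcal D_j$,
$$\|d_j(\cdot+y)-d_j\|_2\lesssim\min(1,2^j|y|)^{1/2}\|d_j\|_2.$$
Also $Z_k=\sum_{j\le k}d_j$. For $m\in\mathbb Z^n$, the inequalities of Minkowski and Young therefore give
$$\sum_k\|Z_k(\cdot+2^{-k}m)-Z_k\|_2^2\lesssim\Big(\sum_{j\ge0}\min(1,2^{-j}|m|)^{1/2}\Big)^2\|f\|_r^r\lesssim\log^2(2+|m|)\,\|f\|_r^r.$$
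Multiply by $(1+|m|)^{-n-\eta}$ and sum over $m$. This bounds the terms with $\ell(P)=\ell(Q)$. For the others, insert $V(\langle f\rangle_{\hat P})$ and use (3) again. The final assertion follows from $r=2$ and Cauchy–Schwarz. ∎

Now fix one testing function and drop its index. Define
$$\tau_Q=\frac{\Omega_Q(b)}{|\langle b\rangle_Q|},\qquad \sigma_Q=\min\Big(1,\max_{J\in\operatorname{ch}(Q)}\Big|\frac{\langle b\rangle_J}{\langle b\rangle_Q}-1\Big|\Big)\le\min(1,\tau_Q).$$

**Lemma 2.** *There is a sequence $\nu$ with $\|\nu\|_{\mathcal C}\lesssim1$ such that, for all $Q$ and $J\in\operatorname{ch}(Q)$,*
$$\min(1,\tau_Q)\le\mu(Q)^{2/3}\nu_Q,\qquad \tau_Q\le\mu(Q)\nu_Q,\qquad \theta(J)\sigma_Q\le\nu_Q.$$

*Proof.* It suffices to treat the inequalities separately and up to constants. Summing over dyadic annuli gives, for $A\ge1$ and finite $1\le r\le q$,
$$\sum_{P:\,d(P,Q)\ge A}w(P,Q)\big(|\langle b\rangle_P|^r+|\langle b\rangle_Q|^r\big)\lesssim A^{-\eta}m(Q)^r.\tag{4}$$
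In particular, $\tau_Q\lesssim\mu(Q)$.

Take $r=\min(q,4/3)$. Put $t_P=|\langle b\rangle_P/\langle b\rangle_Q-1|$ and $\Sigma_Q=\sum_Pw(P,Q)\Psi(t_P)$. By (2),
$$\nu_Q^2:=\mu(Q)^{-r}\Sigma_Q\approx m(Q)^{-r}\sum_Pw(P,Q)|V(\langle b\rangle_P)-V(\langle b\rangle_Q)|^2.$$
Consider $\sum_{Q\subset R}|Q|\nu_Q^2$. Since $m(Q)\ge m(R)$, Lemma 1 bounds the terms with $P\subset3R$ by $Cm(R)^{-r}\|b1_{3R}\|_r^r\lesssim|R|$. By (4), the other terms contribute at most $C\sum_{Q\subset R}|Q|(\ell(Q)/\ell(R))^\eta\lesssim|R|$. So $\nu$ is Carleson.

Hölder's inequality, applied separately to the terms with $t_P\le1$ and $t_P>1$, gives $\tau_Q\lesssim\Sigma_Q^{1/2}+\Sigma_Q^{1/r}$. Equivalently, $\Psi(\tau_Q)\lesssim\mu(Q)^r\nu_Q^2$. The first two inequalities follow, because
$$\min(1,\tau_Q)^2\le\Psi(\tau_Q),\qquad \tau_Q^2\lesssim\mu(Q)^{2-r}\Psi(\tau_Q).$$

For the third, define $r\in(1,2]$ instead by $1/r=1/2+1/(2q)$. Write $\operatorname{avg}$ for the average over $J\in\operatorname{ch}(Q)$. Apply Hölder's inequality with exponents $4,4,2q$ to the product $|\langle b\rangle_J|=\theta(J)^{1/2}[b]_{J,2}^{1/2}[b]_{J,q}^{1/2}$, and then use (2):
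$$\operatorname{avg}\theta(J)^2\ge\theta(Q)^2\Big(\operatorname{avg}\Big|\frac{\langle b\rangle_J}{\langle b\rangle_Q}\Big|^r\Big)^{4/r}\ge\theta(Q)^2(1+c\,\sigma_Q^2).$$
This is trivial if $[b]_{Q,2}=\infty$, since then $\theta(Q)=0$. As $\sigma_Q\le1$, we obtain
$$\sigma_Q^2\sum_{J\in\operatorname{ch}(Q)}|J|\theta(J)^2\lesssim\sum_{J\in\operatorname{ch}(Q)}|J|\theta(J)^2-|Q|\theta(Q)^2.$$
Summed over $Q\subset R$, the right side telescopes to at most $|R|$. ∎

## 4. Cubes of comparable size

**Lemma 3.** *Assume (K), (W) and (C). There is a bounded sequence $\varepsilon_Q\to0$ such that, for $Q\in\mathcal D_k$ and $J\in\operatorname{ch}(Q)$,*
$$|\langle T\phi^1_J,\phi_J^2\rangle|\le\varepsilon_Q|Q|\,(\mu_1(Q)\mu_2(Q))^{-1},\tag{5}$$
$$|\langle T'\phi_P^1,\psi_J^2\rangle|\le\varepsilon_Q|Q|\,w(P,Q)\,(\mu_1(Q)\mu_2(Q))^{-2/3}\qquad(P\in\mathcal D_k\cup\mathcal D_{k+1}),\tag{6}$$
$$|\langle T\phi_P^1,\phi_Q^2\rangle-\langle T1_P,1_Q\rangle|\le\varepsilon_Q|Q|\,w(P,Q)\qquad(P\in\mathcal D_k).\tag{7}$$
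*Here $\langle T'u,v\rangle=\langle Tu,v\rangle-\sum_{I\in\mathcal D_{k+1}}\langle T(u1_I),v1_I\rangle$ is the off-diagonal part of $T$ at generation $k+1$.*

*Proof.* Estimate (5), and (7) for $P=Q$, follow from (W) and (C), since $\rho_i(I)\mu_i(\hat I)\le X_i(I)$. The rest concerns only the kernel, so assume $K\not\equiv0$. Put
$$\bar L(t)=\sum_{j\ge0}2^{-j\gamma}L(2^{-j}t),\qquad D^*(U)=\sup_{x,y\in U}D(\xi(x,y)).$$
Define $G$ like $F$, with $\bar L,D^*$ in place of $\tilde L,\tilde D$. Let $R\in\{J,Q\}$, $\ell=\min(\ell(P),\ell(R))$ and $d=d(P,Q)$.

*Distant cubes.* Let $d>3$, $x\in R$ and $y\in P$. By (K),
$$|K(x,y)-K(x_Q,y)|\lesssim G(P,R)\,d^{-n-\delta}|Q|^{-1}.$$
If $P\in\mathcal D_k$ and $R=Q$, the same holds with $K(x_Q,x_P)$ in place of $K(x_Q,y)$. We may make these subtractions in (6) and (7), respectively, since $\psi_J^2$ and $\phi_Q^2\otimes\phi_P^1-1_Q\otimes1_P$ have integral zero.

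*Nearby cubes.* Let $d\le3$. Split $R\times P$ into the shells $2^{-j}\ell<|x-y|\le2^{1-j}\ell$ for $j\ge1$, and $\ell<|x-y|\le8\ell$ for $j=0$. On the $j$th shell,
$$|K(x,y)|\lesssim(2^{-j}\ell)^{-n}L(2^{-j}\ell)S(\ell)D^*(U(P,R)).$$
For $j\ge1$ this is the size estimate. For $j=0$, first use smoothness to move $x$ towards $y$, in boundedly many steps of length at most $\ell/3$, until $|x-y|=\ell$.

If $x,y$ lie in different cubes of $\mathcal D_{k+1}$, the $j$th shell confines $x$ to a set of measure $O(2^{-j}|Q|)$. The inequalities of Young and Hölder thus gain a factor $2^{-j\gamma}$. Summing over $j$ gives
$$|\langle T'u,v\rangle|\lesssim G(P,R)\,|Q|\,[u]_{P,q_1}[v]_{R,q_2}$$
for $u,v$ supported in $P,R$. The integral converges absolutely, so shrinking the cubes justifies the kernel representation when they touch.

In both cases, the left sides of (6) and (7) are at most
$$C|Q|\,d^{-n-\delta}\sum_{R\in\{J,Q\}}G(P,R)\rho_1(P)\rho_2(R).\tag{8}$$

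*Compatibility.* Put $e_Q=\bar L(\ell(Q))S(\ell(Q))\tilde D(Q)X_1(Q)X_2(Q)$. We claim that
$$G(P,R)X_1(P)X_2(R)\lesssim1,\qquad G(P,R)X_1(Q)X_2(Q)\lesssim d^\delta e_Q,\qquad e_Q\to0.\tag{9}$$
For $x,y\in U$ we have
$$\xi(x,y)\ge1+\frac{(|x_U|-\ell(U)/2)_+}{\max(1,\ell(U))}.$$
This is at least $\operatorname{rd}(U)$ if $\ell(U)\le1/2$, and at least $\operatorname{rd}(4U)$ otherwise. Hence $D^*\lesssim\tilde D$. The middle claim follows, because $U(P,R)\subset2^jQ$ for some $2^j\approx d$, while $\tilde D(2^jQ)\le2^{j\delta}\tilde D(Q)$ and $\bar L(t/2)\lesssim\bar L(t)$.

For the other two claims, we must replace $\tilde L$ by $\bar L$ in (C). Note that $\tilde L(1)S(1)D(1)>0$, since otherwise (K) forces $K=0$. For $t\le1$ we then have $\bar L(t)\lesssim1\lesssim\tilde L(t)$. For $\ell(I)\ge1$ and $I_0=[0,1)^n$, we have $\operatorname{rd}(2U(I,I_0))=1$. Thus $F(I,I_0)\gtrsim1$, and (C) gives $X_i(I)\lesssim1$. At these scales the claims follow from the boundedness and decay of $\bar L$ and $\tilde D$. This proves (9).

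Finally, take $t=1/3$ in the first version of (C) and $t=1/2$ in the second. Then $\rho_i\le X_i^t$ and $\mu_i^{2/3}\le X_i^{1-t}$. A geometric mean of the bounds in (9) gives
$$G(P,R)\rho_1(P)\rho_2(R)\,(\mu_1(Q)\mu_2(Q))^{2/3}\lesssim d^{2\delta/3}e_Q^{1-t}.$$
Insert this in (8). ∎

## 5. Sufficiency

For $Q\in\mathcal D_k$, put
$$E_k^if=\sum_{P\in\mathcal D_k}\langle f\rangle_P\phi_P^i,\qquad \Delta_Q^if=1_Q(E_{k+1}^i-E_k^i)f=\sum_{J\in\operatorname{ch}(Q)}\langle f\rangle_J\psi_J^i.$$
Then $E_k^ib_i=b_i$ and $\Delta_Q^ib_i=0$. Let $\tau^i,\sigma^i,\nu^i$ be the sequences of Lemma 2 for $b_i$. Lemma 1 and (1) show that
$$\Phi_Q^i(f):=\Omega_Q(f)+\nu_Q^i|\langle f\rangle_Q|\qquad\text{satisfies}\qquad\sum_Q|Q|\,\Phi_Q^i(f)^2\lesssim\|f\|_2^2.\tag{10}$$

**Step 1: telescoping.** Let $f,g$ be finite linear combinations of ordinary Haar functions. These are dense in $L^2$. For very negative $k$ we have $E_k^1f=0$. For large $k$, both functions are constant on the cubes of $\mathcal D_k$. Then (7) and Schur's test give
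$$|\langle TE_k^1f,E_k^2g\rangle-\langle Tf,g\rangle|\lesssim\sup_{Q\in\mathcal D_k}\varepsilon_Q\,\|f\|_2\|g\|_2\longrightarrow0.$$
Consequently,
$$\langle Tf,g\rangle=\sum_k\sum_{Q\in\mathcal D_k}\Big(\langle TE_{k+1}^1f,\Delta_Q^2g\rangle+\langle T^*E_k^2g,\Delta_Q^1f\rangle\Big).\tag{11}$$

**Step 2: one cube.** Let $c_Q^*=\max_{J\in\operatorname{ch}(Q)}c_J$, which is again vanishing Carleson. We prove that, for $Q\in\mathcal D_k$ and $j\in\{k,k+1\}$,
$$|\langle TE_j^1f,\Delta_Q^2g\rangle|\lesssim|Q|\,\big(c_Q^*|\langle f\rangle_Q|+\varepsilon_Q\Phi_Q^1(f)\big)\,\Phi_Q^2(g).\tag{12}$$
The hypotheses are symmetric, so this handles both terms of (11). Set
$$\lambda=\begin{cases}\langle f\rangle_Q/\langle b_1\rangle_Q&\text{if }\tau_Q^1<1,\\0&\text{otherwise,}\end{cases}\qquad \lambda'=\begin{cases}\langle g\rangle_Q/\langle b_2\rangle_Q&\text{if }\sigma_Q^2<1,\\0&\text{otherwise.}\end{cases}$$
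Let $u_P=\langle f-\lambda b_1\rangle_P$ and $v_J=\langle g-\lambda'b_2\rangle_J$, where $J$ ranges over the children of $Q$. The definitions give
$$\sum_Pw(P,Q)|u_P|\lesssim\Omega_Q(f)+\min(1,\tau_Q^1)|\langle f\rangle_Q|,\qquad |v_J|\le\Omega_Q(g)+\sigma_Q^2|\langle g\rangle_Q|.\tag{13}$$
Put $u=E_j^1f-\lambda b_1=\sum_{P\in\mathcal D_j}u_P\phi_P^1$ and $v=\Delta_Q^2g=\sum_Jv_J\psi_J^2$. On each $J$, these functions are multiples of $b_1$ and $b_2$, respectively. Therefore
$$\langle TE_j^1f,v\rangle=\lambda\sum_Jv_J\langle Tb_1,\psi_J^2\rangle+\sum_{P\in\mathcal D_j}\sum_Ju_Pv_J\langle T'\phi_P^1,\psi_J^2\rangle+\sum_J\langle u\rangle_J\langle v\rangle_J\langle T\phi_J^1,\phi_J^2\rangle.$$

*First sum.* If $\lambda\ne0$, then $|\langle b_1\rangle_J|\le2|\langle b_1\rangle_Q|$. Also $\theta_2(J)|v_J|\le\Phi_Q^2(g)$, by (13) and Lemma 2. So (B) bounds this sum by $C|Q|c_Q^*|\langle f\rangle_Q|\Phi_Q^2(g)$.

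*Second sum.* By Lemma 2, the right sides in (13) are at most $\mu_1(Q)^{2/3}\Phi_Q^1(f)$ and $\mu_2(Q)^{2/3}\Phi_Q^2(g)$. So (6) bounds this sum by $C\varepsilon_Q|Q|\Phi_Q^1(f)\Phi_Q^2(g)$.

*Third sum.* We have
$$|\langle u\rangle_J|\lesssim\Omega_Q(f)+\tau_Q^1|\langle f\rangle_Q|\le\mu_1(Q)\Phi_Q^1(f).$$
For $j=k+1$ this follows from (13). For $j=k$, the number $\langle u\rangle_J=u_Q\langle b_1\rangle_J/\langle b_1\rangle_Q$ vanishes if $\tau_Q^1<1$, and has modulus at most $2\tau_Q^1|\langle f\rangle_Q|$ otherwise. Similarly,
$$|\langle v\rangle_J|=\Big|\langle g\rangle_J-\langle g\rangle_Q\frac{\langle b_2\rangle_J}{\langle b_2\rangle_Q}\Big|\le\Omega_Q(g)+\tau_Q^2|\langle g\rangle_Q|\le\mu_2(Q)\Phi_Q^2(g).$$
Now (5) gives the same bound as for the second sum. This proves (12).

**Step 3: summation.** Let $\mathcal F\subset\mathcal D$ be finite. By (12), Cauchy–Schwarz, (1) and (10), the terms of (11) with $Q\notin\mathcal F$ have absolute sum at most
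$$C\Big(\|c^*1_{\mathcal D\setminus\mathcal F}\|_{\mathcal C}+\sup_{Q\notin\mathcal F}\varepsilon_Q\Big)\|f\|_2\|g\|_2.$$
Taking $\mathcal F=\emptyset$ gives the norm bound. For large $\mathcal F$, the factor in parentheses is arbitrarily small. Each term with $Q\in\mathcal F$ is a bounded form of finite rank, since $\Delta_Q^i$ has finite rank. Thus $T$ is compact on $L^2$, and hence on $L^p$. This proves (a). ∎

**Remark.** The argument applies to any bilinear form, defined on the spans of the functions $1_I$ and $b_i1_I$, that is represented by $K$ on disjoint dyadic cubes. It shows that the restriction of the form to finite Haar sums extends compactly. If all limit and vanishing assumptions are replaced by boundedness, it proves the sufficiency in [V, Corollary 4.2].

## 6. Necessity

Under the assumptions of (b), $|b_i|\approx1$ almost everywhere, by Lebesgue differentiation. So $T$ is compact on $L^p$, and hence on $L^2$. If $|u|\le1_U$ and $U\to\infty$, then $|U|^{-1/2}u\to0$ weakly in $L^2$, as one sees by testing against $C_c$. Therefore
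$$e(U):=\sup_{|u|\le1_U}|U|^{-1/2}\|Tu\|_2\quad\text{is bounded and tends to }0.\tag{14}$$

We use the following observation. Suppose a bounded quantity $\Theta\ge0$ tends to zero uniformly in each of three regimes $s_1\to\infty$, $s_2\to0$, $s_3\to\infty$. Then $\Theta\le L(s_1)S(s_2)D(s_3)$ for the admissible triple
$$L(t)=\sup_{s_1\ge t}\Theta^{1/3},\qquad S(t)=\sup_{s_2\le t}\Theta^{1/3},\qquad D(t)=\sup_{s_3\ge t}\Theta^{1/3}.$$

**(K).** Let $\omega(x,y)=|x-y|^n|K(x,y)|$. For small $s$, let $U,U'$ be the cubes of side $s|x-y|$ centred at $y,x$. Comparing $K(x,y)$ with its average over $U'\times U$ gives
$$\omega(x,y)\lesssim s^{\delta_0}+s^{-n}e(U).$$
By (14), $\omega\to0$ as $|x-y|+|x-y|^{-1}+|x+y|\to\infty$.

Take $\delta=\delta_0/2$. The standard smoothness estimate, and its geometric mean with the triangle inequality, give
$$\Theta:=\frac{|x-y|^{n+\delta}}{h^\delta}|K(x,y)-K(x',y')|\lesssim\min\Big\{\Big(\frac h{|x-y|}\Big)^\delta,\ \big(\omega(x,y)+\omega(x',y')\big)^{1/2}\Big\}.$$
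Thus $\Theta\to0$ uniformly as $|x-y|\to\infty$, as $h\to0$, and as $|x+y|\to\infty$. For $h\to0$, distinguish whether $|x-y|\le\sqrt h$.

Apply the observation to $\omega$ and $\Theta$, with $s_3=1+|x+y|$, and take the maximum of the two triples. By monotonicity, this gives both (K) and [V, Definition 2.3].

**(W) and (C).** By (14), all four weak compactness inequalities of [V] hold with $W=Ce$. By the observation, $W$ has a majorant of the product form used there. All factors involving $b_1,b_2$ in the compatibility conditions are bounded. Moreover, $F$ is bounded. By dominated convergence, it tends to zero uniformly as $\min(\ell(I),\ell(J))$ tends to $0$ or $\infty$, and as $\operatorname{rd}(U(I,J))\to\infty$. This gives (C) and [V, Definitions 3.10 and 3.11].

**(B).** For $N\ge4$, on a cube $U$ we have $Tb_1=T(b_11_{NU})+\text{const}+O(N^{-\delta_0})$. Hence
$$o(U):=\inf_{z\in\mathbb C}[Tb_1-z]_{U,2}\lesssim N^{n/2}e(NU)+N^{-\delta_0}.$$
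So $o(U)$ is bounded and tends to $0$.

Given $R\in\mathcal D$, choose the optimal $z$ for $\hat R$ and put $f=(Tb_1-z)b_21_{\hat R}$. For $J\subset R$,
$$a_J:=\frac{|\langle Tb_1,\psi_J^2\rangle|}{|J|}=\Big|\frac{\langle f\rangle_J}{\langle b_2\rangle_J}-\frac{\langle f\rangle_{\hat J}}{\langle b_2\rangle_{\hat J}}\Big|\lesssim\Phi_{\hat J}^2(f).$$
By (10), $|R|^{-1}\sum_{J\subset R}|J|a_J^2\lesssim o(\hat R)^2$. Only finitely many of these normalized sums exceed a given $\epsilon>0$. Each of those falls below $\epsilon$ after finitely many terms are deleted. Thus $a$ is vanishing Carleson.

The weights in (B) and in $\mathrm{CMO}_b$ are comparable to $1$, so both conditions follow for $Tb_1$. The same argument applies to $T^*b_2$. This proves (b). ∎

## Appendix. Two counterexamples

These examples justify the comments in Section 2 and are not used in the proof. Take $n=1$, $p=2$, $q_1=q_2=\infty$, $\delta=1/4$ and $b_2=1$. The *kernel constant* of an operator $H$ is its best standard-kernel constant with exponent $1/4$. Put
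$$W_H(J)=\sup_{|u|\le1_J}|\langle Hu,1_J\rangle|/|J|.$$

**A block.** Let $A\ge1$, let $N$ be a large power of $2$, and let $a=A/\sqrt N$. Choose a real $\zeta\in C_c^\infty(0,1)$, odd about $1/2$, with $|\zeta|\le1$ and $|\zeta'|\lesssim N$. Require $\zeta=\pm1$ on each dyadic subinterval of length $1/N$, except the four that touch $0$, $1/2$ or $1$.

Call these $N-4$ intervals the successors of $[0,1)$, and iterate by scaling. Let $\mathcal T$ consist of the first $N$ generations. Each generation has total length comparable to $1$. Let $\zeta_I$ be $\zeta$ transplanted to $I$, let $\varphi_I=\zeta_I^2/\int\zeta_I^2$, and put
$$\Pi f=\mathrm ia\sum_{I\in\mathcal T}\langle f,\varphi_I\rangle\zeta_I,\qquad \beta=\prod_{I\in\mathcal T}(1+\mathrm ia\zeta_I).$$
They have the following properties.

* $\Pi^*1=0$ and $\|\Pi\|\approx A$. Indeed, the $\zeta_I$ are orthogonal and have mean zero. Each generation contributes $O(a^2\|f\|_2^2)$ to $\|\Pi f\|_2^2$, and $f=1_{[0,1)}$ attains this order.
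* $\Pi\beta=\beta-1$. Indeed, $\beta=1+\mathrm ia\sum_I\beta_I\zeta_I$, where $\beta_I$ is the constant value on $I$ of the product over its strict ancestors. Also $\langle\beta,\varphi_I\rangle=\beta_I$, because $\langle\zeta_{I'},\varphi_I\rangle=0$ for $I'\subseteq I$.
* $|\beta|\le e^{A^2/2}$, and $|\langle\beta\rangle_J|\ge1$ for dyadic $J$. Only factors with $I\supsetneq J$ affect this average. All but the smallest are constant on $J$, and each has real part $1$.
* $W_\Pi\lesssim a$, and the kernel constant is $O(aN^{1/4})=O(AN^{-1/4})$. Both are geometric sums over ancestors. The kernel of the $I$th term is supported in $I\times I$, with size $O(a/|I|)$ and gradient $O(aN/|I|^2)$.

**Gluing.** Let $\epsilon_j=e^{-j^2}$, and let $\beta_j$ be as above with $A\le j$. Suppose $H_j$ has a smooth compactly supported kernel with constant at most $\epsilon_j^6$. Suppose also that $H_j^*1=0$, and that $\|H_j\|\approx1$ for large $j$.

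Move $H_j$ and $\beta_j$ by an integer translation followed by a dyadic dilation, so that $H_j$ and $\beta_j-1$ live inside $Q_j=[\ell_j,2\ell_j)$. This preserves the properties above. Choose the dyadic lengths $\ell_j\le\ell_{j-1}/4$, with $\ell_0=1$, so small that the kernel of $H_1+\dots+H_{j-1}$ has $C^1$ norm at most $\epsilon_j^6\ell_j^{-3/4}$. Set
$$T=\sum_jH_j,\qquad b_1=\epsilon_j\beta_j\ \text{ on }Q_j,\qquad b_1=1\ \text{ elsewhere}.$$
Then $T$ is bounded and not compact, $T^*b_2=0$, and $|b_1|\le1$. Also $W_T(I)=0$ unless $I$ lies in some $Q_j$.

Condition (K) holds with $L=D=1_{[0,4]}$, with $S=\epsilon_j^6$ on $(\ell_{j+1},\ell_j]$, and with $S=1$ beyond $\ell_1$. To see this, use the $C^1$ bound for the blocks before $j$ and the kernel constants for the rest.

If $\ell(I)>\ell_{j+1}$, then $|\langle b_1\rangle_I|\gtrsim\epsilon_j$. For intervals strictly containing a block, note that $b_1$ has positive mean on each block, and that the blocks fill at most $2/3$ of the interval. Hence, when $\min(\ell(I),\ell(J))\in(\ell_{j+1},\ell_j]$, the factors involving $b_1$ in [V, Definitions 3.10 and 3.11] have product $O(\epsilon_j^{-5})$. So the kernel parts of both compatibility conditions hold.

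**Example 1: the converse for $T_b$ fails.** Take $A=1$ and $H_j=\Pi$, with $N$ so large that also $W_\Pi\le\epsilon_j^6$. With the $C^1$ bound, this gives $W_T(I)\lesssim S(\ell(I))1_{\{I\subset[0,1)\}}$. Thus weak compactness and both compatibility conditions hold in full.

The operator $T_b$ is a direct sum of finite-rank operators of norm $O(\epsilon_j)$, so it is compact. But $T$ is not compact. By part (a), no pair of testing functions satisfies all the hypotheses.

In this example $Tb_1=\sum_j\epsilon_j(\beta_j-1)$ is continuous and compactly supported. It belongs to $\mathrm{BMO}_b$, because the weights on $Q_j$ are $O(1/\epsilon_j)$ and the $\beta_j-1$ are uniformly bounded with mean zero. So membership in the closure of $C_0\cap\mathrm{BMO}_b$ cannot replace the tail condition.

**Example 2: compatibility must include the whole weak majorant.** Given $\beta$, we first construct an operator $\Gamma$ with a smooth compactly supported kernel of arbitrarily small constant, such that
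$$\|\Gamma\|\le3,\qquad\Gamma^*1=0,\qquad\Gamma\beta=\beta-1.$$
Let $P_k$ be convolution with a standard mollifier at scale $2^{-k}$. Let $\chi_k=\chi(2^{-k}\cdot)$, where $0\le\chi\le1$ is a bump equal to $1$ on $[-1,1]$. Put
$$R_kf=\chi_k\Big(f-\frac{\int\chi_kf}{\int\chi_k}\Big),\qquad \Gamma_0=\frac1M\sum_{M<k\le2M}P_kR_kP_k.$$
Then $\|\Gamma_0\|\le2$ and $\Gamma_01=\Gamma_0^*1=0$.

The kernel of $P_kR_kP_k$ has two pieces, at the scales $s=2^{\pm k}$. Each is supported in $|x-y|\lesssim s$, with size $O(s^{-1})$ and gradient $O(s^{-2})$. So $\Gamma_0$ has kernel constant $O(1/M)$. The error
$$g=\beta-1-\Gamma_0\beta=\frac1M\sum_{M<k\le2M}(1-P_k^2)(\beta-1)$$
has mean zero, is supported in $[-1,2]$, and tends to $0$ in $C^1$. Since $\langle\beta,\varphi_{[0,1)}\rangle=1$, the operator $\Gamma f=\Gamma_0f+\langle f,\varphi_{[0,1)}\rangle g$ works for large $M$.

Now glue with $A=j$ and $H_j=(\Pi-\Gamma)/j$. Then $Tb_1=T^*b_2=0$. For $I\subset Q_j$ we have $W_T(I)\lesssim\min(1/j,\,C_j\ell(I))$, so $W_T(I)\to0$. Thus [V, Definition 3.2] holds with the majorant $F_W(I;M)+\epsilon$, where
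$$F_W(I;M)=C\,1_{\{2^{-M}\le\ell(I)\le4,\ \operatorname{rd}(I)\le4\}}.$$
For each $M$ this function has finite support, so it satisfies the compatibility conditions once the term $\epsilon$ is left out. Nevertheless, $T$ is not compact.
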